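# The sample complexity of recovery in spherical multi-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latourelle-Vigeant and Misiakiewicz determined the complexity of learning spherical multi-index models up to two factors of $\sqrt d$: one in sample size, caused by harmonic degree one, and one in running time, at odd degrees. We give a variational formula for the number of samples needed to recover a hidden direction. For every link function, a polynomial-time algorithm attains this formula and polynomials of degree $d^{c}$ cannot beat it, both up to a factor $d^{\varepsilon}$. The threshold can lie strictly between the known bounds, and it is not determined by the norms of the harmonic coefficients. We extend the formula to the recovery of any number of directions. We also remove the runtime gap at every odd degree $\ell\ge3$.

## 1. Introduction

### 1.1 The model

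Fix $s$ and let $d\to\infty$. The unknown matrix $W=[w_1,\dots,w_s]\in\mathbb R^{d\times s}$ has orthonormal columns. We observe $n$ independent samples
$$z\sim\tau:=\mathrm{Unif}(\mathbb S^{d-1}),\qquad y\sim\nu_d(\,\cdot\mid W^{\mathsf T}z).$$
The link $\nu_d$ is known and may depend on $d$. The label space is arbitrary, so the model covers every spherically symmetric input distribution: append the norm of the input to the label.

Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm and $\eta=d^{-1/2}$. Let $\mathsf P$ be the orthogonal projection onto traceless symmetric tensors. The harmonic tensor is $H_\ell(z)=c_\ell\,\mathsf P(z^{\otimes\ell})$. It is normalized so that $A\mapsto\langle A,H_\ell\rangle$ is an isometry from traceless symmetric tensors onto the spherical harmonics of degree $\ell$. For fixed $\ell$, $c_\ell\asymp d^{\ell/2}$.

By [LM, Appendix D], for $\ell\le L_*:=\lfloor(d/4s)^{1/4}\rfloor$ there are symmetric tensors $\zeta_\ell(y)\in(\mathbb R^s)^{\otimes\ell}$ such that
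$$\xi_\ell(y):=\mathbb E[H_\ell(z)\mid y]=\mathsf P\big(W^{\otimes\ell}\zeta_\ell(y)\big),\qquad \|\xi_\ell(y)\|\le\|\zeta_\ell(y)\|\le2\|\xi_\ell(y)\|.\tag{1}$$
They are unique and do not depend on $W$. Put $\lambda_\ell^2=\mathbb E\|\zeta_\ell(y)\|^2$. Algorithms may evaluate $\zeta_\ell(y)$ and know $\mathbb E[\zeta_\ell\otimes\zeta_\ell]$.

An *estimator of degree $D$* is a $d\times d$ matrix of polynomials of total degree at most $D$ in $z_1,\dots,z_n$. Its coefficients may be arbitrary functions of all the labels. In lower bounds, $W$ is uniformly distributed.

### 1.2 Previous results

For Gaussian inputs and a link independent of $d$, the sample exponent is given by the generative (leap) exponent [DPLB, DLB]. For general spherical models, the best known bounds are those of Latourelle-Vigeant and Misiakiewicz [LM], who extended the single-index results of Joshi, Koubbi, Misiakiewicz and Srebro [JKMS]. They place the sample complexity of recovering one direction between
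$$\min_\ell\frac{d^{\ell/2}}{\lambda_\ell^2}\qquad\text{and}\qquad\min_\ell\frac{d^{\max(\ell/2,1)}}{\lambda_\ell^2}.\tag{2}$$

The left side is a low-degree lower bound for *detection*, under a finite $\chi^2$ assumption. The right side is attained by tensor unfolding, given a suitable bounded kernel. For $s=1$, the left side is attained under additional assumptions on the link [JKMS]. For full recovery, [LM] iterate both bounds, and their algorithm needs a further stability assumption.

Two questions are left open in [LM, §4.1 and §6].

1. The two sides of (2) can differ by $\sqrt d$. What is the true sample complexity? They note that this requires a low-degree lower bound for estimation.
2. At odd $\ell\ge3$, their sample-optimal algorithm takes time $\tilde O(d^{\ell+1/2}/\lambda_\ell^2)$, against the statistical-query benchmark $d^\ell/\lambda_\ell^2$. Can the factor $\sqrt d$ be removed?

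Low-degree estimation bounds are known for Gaussian additive and Bernoulli models [SW, SoW, FS, TWZ]. Those results do not cover the present model, and I know of no later answer to either question.

### 1.3 New results

Call $(U,Q)$ *admissible* if $U$ is a proper subspace of $\mathbb R^s$, the matrix $Q$ is symmetric with $\eta I\preceq Q\preceq I$, and $Q$ is the identity on $U$. Define
$$\mathcal E_\ell(U,Q)=\mathbb E\Big\langle\zeta_\ell(y),\ \big((\Pi_{U^\perp}Q^{-1})\otimes Q^{\otimes(\ell-1)}\big)\zeta_\ell(y)\Big\rangle,$$
$$\boxed{\ \mathsf R_{k,L}=\sup_{\substack{(U,Q)\text{ admissible}\\ \dim U<k}}\ \min_{1\le\ell\le L}\ \frac d{\mathcal E_\ell(U,Q)},\qquad \mathsf R=\mathsf R_{1,L_*}.\ }$$
Informally, $U$ holds the directions already found, and $Q$ is a matrix of partial overlaps at which learning may stall.

In the first two theorems, fix $p\ge1$ and $\varepsilon\in(0,1)$, and assume $1\le n\le d^p$. The constant $c>0$ depends only on $s,p,\varepsilon$.

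**Theorem 1 (one direction).** *For every sequence of links the following hold.*

*(a) If $n\ge d^\varepsilon\mathsf R$, a polynomial-time algorithm returns a unit vector $u$ with $\|W^{\mathsf T}u\|=1-o(1)$, with probability $1-o(1)$.*

*(b) If $n\le d^{-\varepsilon}\mathsf R$, every estimator $F$ of degree at most $d^c$ satisfies $\mathbb E\|F-WW^{\mathsf T}\|^2\ge s-o(1)$.*

The estimator $F=0$ has error $s$, so (b) rules out any nontrivial estimation. No $\chi^2$, noise, kernel or spectral-gap assumption is made.

Call a link *noisy* if there is $\delta=d^{-o(1)}$ such that $\mathrm{Law}(z\mid y,W)\ge\delta\tau$ for all labels outside a set of probability $d^{-\omega(1)}$. Any link becomes noisy if a $\delta$ fraction of the labels is resampled independently. A bounded function plus Gaussian noise of fixed variance is also noisy: discard the labels with $|y|>(\log d)^{3/4}$.

**Theorem 2 ($k$ directions).** *Let $1\le k\le s$.*

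*(a) Fix $L$. For every link, if $n\ge d^\varepsilon\mathsf R_{k,L}$, a polynomial-time algorithm returns a rank-$k$ orthogonal projection $\hat\Pi$ with $\|(I-WW^{\mathsf T})\hat\Pi\|=o(1)$, with probability $1-o(1)$. Equivalently, $\|\hat\Pi-WW^{\mathsf T}\|^2=s-k+o(1)$.*

*(b) Suppose $k=1$ or the link is noisy. If $1\le D\le d^c$ and $n\le d^{-\varepsilon}\mathsf R_{k,D}$, every estimator $F$ of degree $D$ satisfies $\mathbb E\|F-WW^{\mathsf T}\|^2\ge s-k+1-o(1)$.*

The case $k=s$ is full recovery, and it needs no stability assumption. For $k>1$ and noisy links, (a) matches (b) at every fixed degree $D=L$. It matches up to degree $d^c$ whenever $\mathsf R_{k,L}$ stabilizes at a fixed $L$, for instance if $\zeta_\ell=0$ for $\ell>L$. I do not claim a match for $k>1$ beyond these cases.

The third theorem answers the runtime question. Let $2\le\omega\le3$ be such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. One may take $\omega=2.38$ [CW].

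**Theorem 3 (runtime).** *Fix $\ell\ge3$, let $b=\lceil\ell/2\rceil$, and let $n\ge d^{\ell/2}$. Given the label features, the balanced unfolding matrix of [LM, Algorithm 1] can be applied to a vector in*
$$O\big(n\,d^{\,b-(3-\omega)\lfloor b/2\rfloor}\big)$$
*arithmetic operations, in place of $O(nd^b)$. Consequently, with the same assumptions, sample size and output, their runtime bound improves to $\tilde O(d^{\ell-0.12}/\lambda_\ell^2)$ for every $\ell\ge3$.*

This is polynomially below the statistical-query benchmark. It does not contradict the query lower bound of [LM], but it shows that this bound is not a lower bound on running time.

### 1.4 Comparison with the known bounds

For $U=0$, in an eigenbasis of $Q$ with eigenvalues $q_a$,
$$\mathcal E_\ell=\sum_{a_1,\dots,a_\ell}\mathbb E\big[(\zeta_\ell)_{a_1\cdots a_\ell}^2\big]\,\frac{q_{a_2}\cdots q_{a_\ell}}{q_{a_1}}.\tag{3}$$
The choice $Q=\eta I$ gives the left side of (2). For any $Q$ we have $\mathcal E_1\ge\lambda_1^2$. For $\ell\ge2$, symmetrizing (3) in $a_1,a_2$ and using $x+1/x\ge2$ gives
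$$\mathcal E_\ell\ge\mathbb E\langle\zeta_\ell,(I\otimes I\otimes Q^{\otimes(\ell-2)})\zeta_\ell\rangle\ge\eta^{\ell-2}\lambda_\ell^2.\tag{4}$$
Hence $\mathsf R$ always lies between the two sides of (2).

**Example.** Let $s=4$ and $\chi_a=\operatorname{sign}\langle w_a,z\rangle$. Let $y\in\{\pm1\}$ satisfy
$$\mathbb E[y\mid z]=\tfrac14\big(\chi_1\chi_2\chi_3+d^{-1/4}\chi_j\big),\qquad j\in\{1,4\}.$$
The two summands have opposite parity in $\langle w_2,z\rangle$, so their harmonic components are orthogonal. The two models therefore have the same $\|\xi_\ell\|_{L^2}$ for every $\ell$. In both, (2) gives the interval $[d,d^{3/2}]$.

We have $\zeta_\ell(y)=y(\pi_\ell+d^{-1/4}a_\ell e_j^{\otimes\ell})$, where $\|\pi_\ell\|,|a_\ell|\le1$ and $\pi_\ell$ involves only coordinates $1,2,3$. Moreover $\pi_1=\pi_2=0$, $a_2=0$, $|a_1|\asymp1$, and $\pi_3$ is a $\Theta(1)$ multiple of the symmetrization of $e_1\otimes e_2\otimes e_3$.

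- **For $j=1$, $\mathsf R\asymp d^{5/4}$.** The choice $Q=d^{-1/4}I$ makes every $\mathcal E_\ell=O(d^{-1/4})$. For any $Q$, we have $\mathcal E_1\gtrsim d^{-1/2}/Q_{11}$, and (4) gives $\mathcal E_3\gtrsim Q_{11}$.
- **For $j=4$, $\mathsf R\asymp d^{3/2}$.** The choice $Q=\operatorname{diag}(\eta,\eta,\eta,\frac12)$ makes every $\mathcal E_\ell=O(d^{-1/2})$.

So neither side of (2) is the answer, and no formula in the norms $\|\xi_\ell\|_{L^2}$ alone can be.

### 1.5 Methods and credit

The lower bound combines integration by parts on the orthogonal group with a contraction argument. It uses a norm modelled on the Jensen step of Schramm and Wein [SW]. A second application of the contraction removes the need for noise.

The algorithm follows a matrix recursion analogous to the state evolution of message passing [T+]. Each round combines tensor unfolding [MR, DLB, LM] with the boosting of small overlaps used in [DPLB, JKMS]. Using fast matrix multiplication to beat such query bounds goes back to Valiant's algorithm for parities [V].

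## 2. Two inequalities

Let $f$ be a vector-valued polynomial of total degree at most $D$ on a product of spheres. Then
$$\|f\|_{L^r}\le(r-1)^{D/2}\|f\|_{L^2}\qquad(r\ge2).\tag{5}$$
Indeed, Beckner [B] showed that the Poisson operator multiplying degree-$\ell$ harmonics by $(r-1)^{-\ell/2}$ is a contraction from $L^2$ to $L^r$. Its kernel is positive, so this extends to products and to vector values.

By (1), $\xi_\ell(y)$ lies in a fixed space of dimension at most $(\ell+1)^s$. Each of its orthonormal coordinates is the conditional expectation of a unit-norm harmonic. Jensen's inequality and (5) give
$$\|\zeta_\ell\|_{L^r}\le2(\ell+1)^{s/2}(r-1)^{\ell/2}\qquad(r\ge2,\ \ell\le L_*).\tag{6}$$

## 3. The lower bound

### 3.1 Notation

Fix a nonempty set $J\subseteq[s]$ of *hidden* indices, numbers $q_a\in(0,1]$ for $a\in J$, and a degree $1\le D\le L_*/2$.

In §§3.1–3.3 we condition on all labels and on the columns $w_a$ with $a\notin J$. The labels are independent of $W$. So the hidden columns form a uniform frame in the orthogonal complement $E$ of the revealed ones. Given $W$, the $z_i$ are independent.

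For a word $b=b_1\cdots b_h$ over $J$, put $w_b=w_{b_1}\otimes\cdots\otimes w_{b_h}$ and $q_b=q_{b_1}\cdots q_{b_h}$. Also put
$$\theta_{\ell,b}(y)=\sum_{b'\in([s]\setminus J)^{\ell-h}}\zeta_\ell(y)_{bb'}\,w_{b'}.$$
This tensor is fixed under our conditioning, and its norm depends only on $y$.

For a polynomial $f$ on the sphere, write $f_\ell=\int fH_\ell\,d\tau$. By (1),
$$\mathbb E[f(z_i)\mid W]=\int f\,d\tau+\sum_{\ell\ge1}\sum_{h=0}^\ell\binom\ell h\sum_{b\in J^h}\langle f_\ell,\ w_b\otimes\theta_{\ell,b}(y_i)\rangle.\tag{7}$$

Now let $F(z_1,\dots,z_n)$ be a tensor-valued polynomial of degree at most $D$. Define
$$\Delta_iF=F-\int F\,d\tau(z_i),\qquad\Delta_S=\prod_{i\in S}\Delta_i,\qquad F_{i,\ell}=\int F\otimes H_\ell(z_i)\,d\tau(z_i).$$
Note that $\deg F_{i,\ell}\le\deg F-\ell$.

Let $G_S$ be the function of $z_S$ obtained from $\Delta_SF$ by averaging $z_{S^c}$ over its conditional law given $W$. Let $\phi_S=\phi_S(F)=\mathbb E_WG_S$. For $\beta\in(0,1]$ set
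$$N_\beta(F)^2=\sum_{S\subseteq[n]}\beta^{|S|}\,\|\phi_S\|_{L^2(\tau^S)}^2 .$$
Only sets with $|S|\le D$ contribute. This is a norm: if $S$ is maximal with $\Delta_SF\ne0$, then $\phi_S=\Delta_SF\neq0$. For a fixed linear map $T$ on the values, $N_\beta(TF)\le\|T\|_{\rm op}N_\beta(F)$.

If $i\in S$, then $\phi_S(F_{i,\ell})=0$. Otherwise $\phi_S(F_{i,\ell})$ is the degree-$\ell$ coefficient, in the variable $z_i$, of $\phi_{S\cup\{i\}}(F)$. Parseval's identity therefore gives
$$\sum_{i}\sum_{\ell\ge1}N_\beta(F_{i,\ell})^2=\sum_S|S|\beta^{|S|-1}\|\phi_S\|_{L^2}^2\le\frac D\beta N_\beta(F)^2.\tag{8}$$

Finally, define
$$\Gamma_\ell(y)=\sum_{h=1}^\ell D^h\sum_{a\in J,\ b\in J^{h-1}}\|\theta_{\ell,ab}(y)\|\sqrt{q_b/q_a},\qquad\Sigma=\sum_{i=1}^n\sum_{\ell=1}^D\Gamma_\ell(y_i)^2.$$

### 3.2 The contraction

**Lemma 4.** *Assume that*
$$\min_{a\in J}q_a\ge\frac{48D}{\sqrt d}\qquad\text{and}\qquad\Sigma\le\frac{\beta d}{256D}.\tag{9}$$
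*Let $\alpha$ be a word over $J$. Let $F$ take values in $(\mathbb R^d)^{\otimes|\alpha|}$, with $\deg F\le D$ and $|\alpha|+\deg F\le3D$. Then*
$$|\mathbb E\langle F,w_\alpha\rangle|\le\sqrt{q_\alpha}\,N_\beta(F).$$

*Proof.* We first record an integration-by-parts formula. Let $g:\mathbb R^{d\times s}\to\mathbb R^d$ be a polynomial. Write $\partial_ag[v]$ for its derivative in column $a$ along $v$. Let $e,e'$ range over an orthonormal basis of $E$.

The law of $W$ is invariant under $\exp(t(ee'^{\mathsf T}-e'e^{\mathsf T}))$. Differentiate $\mathbb E[\langle e,g\rangle\langle e',w_a\rangle]$ along this flow and sum over $e,e'$. For $a\in J$ this gives
$$(\dim E-1)\,\mathbb E\langle g,w_a\rangle=\mathbb E\sum_e\langle e,\partial_ag[e]\rangle-\mathbb E\sum_{a'\in J}\langle w_{a'},\partial_{a'}g[w_a]\rangle.\tag{10}$$

Let $K$ be the supremum of $|\mathbb E\langle F,w_\alpha\rangle|/(\sqrt{q_\alpha}N_\beta(F))$ over all pairs in the statement with $F\neq0$. It is finite, because there are finitely many words and $N_\beta$ is a norm on a finite-dimensional space. For the empty word the ratio is at most $1$, since $\mathbb EF=\phi_\emptyset$.

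Now let $\alpha=a\alpha'$. Applying (7) in every variable expresses $G(W)=\mathbb E[F\mid W]$ as a polynomial in the hidden columns. By the product rule and symmetry, $\partial_{a'}G[v]$ is
$$\sum_{i,\ell}\ \sum_{h=1}^\ell h\binom\ell h\sum_{b\in J^{h-1}}\mathbb E[F_{i,\ell}\mid W]\,\big[v\otimes w_b\otimes\theta_{\ell,a'b}(y_i)\big],$$
where the bracket contracts the last $\ell$ slots. Here $h\binom\ell h\le D^h$.

Apply (10) to the vector $g$ obtained by contracting $G$ with $w_{\alpha'}$ in all slots but the first. There are four kinds of terms. We bound each in units of $K\sqrt{q_\alpha}$.

1. *First sum, derivative on $w_{\alpha'}$.* Two letters $a$ disappear and two slots of $F$ are traced over $E$. This trace has operator norm at most $\sqrt d$. The total is at most $3D\sqrt d\,q_a^{-1}N_\beta(F)$.
2. *Second sum, derivative on $w_{\alpha'}$.* Two letters of $\alpha$ are exchanged. The total is at most $3D\,N_\beta(F)$.
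3. *First sum, derivative on $G$.* The polynomial becomes $F_{i,\ell}$, traced once and contracted with $\theta_{\ell,ab}(y_i)$. The word becomes $\alpha'b$, of weight $q_\alpha q_b/q_a$. The total is at most $\sqrt d\sum_{i,\ell}\Gamma_\ell(y_i)N_\beta(F_{i,\ell})$.
4. *Second sum, derivative on $G$.* The polynomial becomes $F_{i,\ell}$ contracted with $\theta_{\ell,a'b}(y_i)$. The word becomes $a'\alpha'ab$, of weight $q_\alpha q_{a'}q_b\le q_\alpha q_b/q_{a'}$. The total is at most $\sum_{i,\ell}\Gamma_\ell(y_i)N_\beta(F_{i,\ell})$.

In cases 3 and 4 the word grows by at most $h\le\ell$ letters, while the degree drops by at least $\ell$. So every new pair is covered by the definition of $K$.

Divide by $\dim E-1\ge d/2$, and use Cauchy–Schwarz, (8) and (9):
$$\frac{|\mathbb E\langle F,w_\alpha\rangle|}{\sqrt{q_\alpha}N_\beta(F)}\le K\left(\frac{12D}{\sqrt d\,q_a}+4\sqrt{\frac{\Sigma D}{\beta d}}\right)\le\frac K2.$$
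Thus $K\le\max(1,K/2)$, so $K\le1$. ∎

### 3.3 Comparing $N_\beta$ with the second moment

Let $\mathrm{Cov}_i$ be the covariance form of the law of $z_i$ given $W$. Let $\mathcal C_S=\bigotimes_{i\in S}\mathrm{Cov}_i$, summed over coordinates for tensor-valued functions. Expanding $\mathbb E_i[fg]=\mathbb E_if\,\mathbb E_ig+\mathrm{Cov}_i(f,g)$ in each variable gives
$$\mathbb E\|F\|^2=\sum_S\mathbb E_W\,\mathcal C_S(G_S,G_S).\tag{11}$$

**Lemma 5.** *If $\mathrm{Law}(z_i\mid W)\ge\delta\tau$ for all $i$, and $\beta\le\delta$, then $N_\beta(F)^2\le\mathbb E\|F\|^2$.*

*Proof.* The hypothesis gives $\mathrm{Cov}_i\succeq\delta\,\mathrm{Cov}_\tau$. Since $G_S$ is $\tau$-centered in each variable, $\mathcal C_S(G_S,G_S)\ge\delta^{|S|}\|G_S\|_{L^2}^2$. Now use (11) and Jensen's inequality. ∎

When no column is revealed, noise is unnecessary. For $J=[s]$, write $\zeta_b=(\zeta_{|b|})_b$ and
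$$\gamma(y)=\sum_{1\le|b|\le2D}|\zeta_b(y)|\,(2D)^{|b|/2}\sqrt{q_b}.$$

**Lemma 6.** *Let $J=[s]$ and $\beta\le1/D$. Assume (9), and that $\gamma(y_i)\le1/(1000D)$ for all $i$. Then $N_\beta(F)^2\le2\,\mathbb E\|F\|^2$ whenever $\deg F\le D$.*

*Proof.* For $\tau$-centered $f,g$ of degree at most $D$, (7) gives
$$\mathrm{Cov}_i(f,g)=\int fg\,d\tau+\sum_b\zeta_b(y_i)\langle(fg)_{|b|},w_b\rangle-\sum_{b,b'}\zeta_b(y_i)\zeta_{b'}(y_i)\langle f_{|b|}\otimes g_{|b'|},w_{bb'}\rangle,\tag{12}$$
where the words are nonempty and have length at most $2D$.

Take the tensor product of (12) over $i\in S$. On polynomials of total degree at most $D$ that are centered in each variable, we obtain $\mathcal C_S=\langle\cdot,\cdot\rangle_{L^2}+\mathcal R_S$.

A term of $\mathcal R_S$ chooses one word $b_i$ for each $i$ in a set $S_1$, and two words $b_i,b_i'$ for each $i$ in a disjoint set $S_2$, with $S_1\cup S_2\neq\emptyset$. Up to sign, it equals the product of the corresponding coefficients $\zeta$ times $\langle\mathcal B(f,g),w_\alpha\rangle$. Here $\alpha$ is the concatenation of the words, and
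$$\mathcal B(f,g)=\int(\tilde f\cdot\tilde g)\otimes\bigotimes_{i\in S_1}H_{|b_i|}(z_i)\ d\tau^{S\setminus S_2}.$$
The polynomials $\tilde f,\tilde g$ are the harmonic coefficients of $f,g$ of degrees $|b_i|,|b_i'|$ in the variables $i\in S_2$. The dot contracts the original value slots.

The bilinear map $\mathcal B$ does not depend on $W$, and it vanishes if $|\alpha|>2D$. We claim that
$$\|\mathcal B(f,g)\|\le \mathrm e\,(2D)^{|\alpha|/2}\|f\|_{L^2}\|g\|_{L^2}.\tag{13}$$
Pair $\mathcal B(f,g)$ with a unit tensor. The result is at most $\int\|\tilde f\|\|\tilde g\|\|h\|$, where $h$ is a polynomial of degree at most $|\alpha|$ with $\|h\|_{L^2}\le1$. Hölder's inequality with exponents $(2+\frac1D,\,2+\frac1D,\,2D+1)$, followed by (5), proves (13).

Consider the polynomial $F'(z_{S^c})=\mathcal B\big((\Delta_SF)(\cdot,z_{S^c}),\phi_S\big)$. It has degree at most $D$, and $\mathbb E[F'\mid W]=\mathcal B(G_S,\phi_S)$. Moreover $\phi_T(F')=\mathcal B(\phi_{S\cup T}(\cdot,z_T),\phi_S)$ if $T\cap S=\emptyset$, and $\phi_T(F')=0$ otherwise. Put
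$$n_S^2=\sum_{T\cap S=\emptyset}\beta^{|T|}\|\phi_{S\cup T}\|_{L^2}^2\ \ge\ \|\phi_S\|_{L^2}^2.$$
Lemma 4 and (13) give
$$|\mathbb E\langle\mathcal B(G_S,\phi_S),w_\alpha\rangle|\le \mathrm e\,(2D)^{|\alpha|/2}\sqrt{q_\alpha}\ n_S^2.$$
The same bound holds for the constant polynomial $\mathcal B(\phi_S,\phi_S)$. Summing over terms, both $|\mathbb E\mathcal R_S(G_S,\phi_S)|$ and $|\mathbb E\mathcal R_S(\phi_S,\phi_S)|$ are at most
$$\mathrm e\Big(\prod_{i\in S}\big(1+\gamma(y_i)+\gamma(y_i)^2\big)-1\Big)n_S^2\le0.01\,n_S^2\qquad(|S|\le D).$$

Since $\mathcal C_S$ is positive semidefinite,
$$\mathbb E\,\mathcal C_S(G_S,G_S)\ge2\,\mathbb E\,\mathcal C_S(G_S,\phi_S)-\mathbb E\,\mathcal C_S(\phi_S,\phi_S)\ge\|\phi_S\|_{L^2}^2-0.03\,n_S^2.$$
Finally, $\sum_Sn_S^2=\sum_S(1+\beta)^{|S|}\|\phi_S\|_{L^2}^2\le \mathrm e\,N_1(F)^2$. By (11),
$$\mathbb E\|F\|^2\ge(1-0.03\,\mathrm e)N_1(F)^2\ge\tfrac12N_\beta(F)^2.\qquad∎$$

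### 3.4 Proof of Theorem 2(b)

Choose an admissible $(U,Q)$ with $\dim U<k$ and $\mathcal E_\ell(U,Q)\le2d^{1-\varepsilon}/n$ for all $\ell\le D$. Rotate $\mathbb R^s$ so that $Q$ is diagonal and $U^\perp=\operatorname{span}(e_a:a\in J)$. Then $|J|\ge s-k+1$.

Put $h_0=\lceil4p/\varepsilon\rceil$ and $\kappa=\varepsilon/(4h_0)$. For $a\in J$, let $q_a$ be the point of $[d^{-1/2+\kappa},d^{-\varepsilon/4}]$ nearest to $Q_{aa}$. Take $\beta=1/D$ if $k=1$, and $\beta=\delta$ otherwise.

We check that the hypotheses of the lemmas hold with probability $1-o(1)$ over the labels.

*Condition (9).* The first inequality holds if $c<\kappa$. For the second, let $a\in J$ and $b\in J^{h-1}$. Note that $d^{-\varepsilon/4}\le q_a/Q_{aa}\le d^\kappa$. So for $h\le h_0$,
$$\mathbb E\|\theta_{\ell,ab}\|^2\,\frac{q_b}{q_a}\le d^{\varepsilon/4+\kappa h_0}\,\mathcal E_\ell(U,Q)\le\frac{2d^{1-\varepsilon/2}}n.$$
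For $h>h_0$, (6) and $n\le d^p$ give
$$\mathbb E\|\theta_{\ell,ab}\|^2\,\frac{q_b}{q_a}\le4(D+1)^s\,\frac{\sqrt d}n\,d^{-\varepsilon(h-1-h_0)/4}.$$
For small $c$ we have $sD\le\frac12d^{\varepsilon/8}$. Minkowski's inequality then yields $\mathbb E\Sigma\le CD^Cd^{1-\varepsilon/2}$, with $C=C(s,p,\varepsilon)$. By Markov's inequality, (9) holds with probability $1-o(1)$ when $c$ is small enough.

*Hypothesis of Lemma 6 ($k=1$).* Let $r=\lceil(p+1)\log d\rceil$. By (6),
$$\|\gamma\|_{L^r}\le\sum_{\ell\ge1}2(\ell+1)^{s/2}\big(2sDr\,d^{-\varepsilon/4}\big)^{\ell/2}=o(1/D)$$
for small $c$. Also $\Pr(\gamma>\mathrm e\|\gamma\|_{L^r})\le d^{-p-1}$. A union bound over the labels finishes the check.

*Hypothesis of Lemma 5 ($k>1$).* This follows from the definition of a noisy link and a union bound.

Condition on such labels and on the revealed columns. Put $F^\circ=F-\sum_{a\notin J}w_aw_a^{\mathsf T}$ and $x^2=\mathbb E\|F^\circ\|^2$. Lemma 4 with $\alpha=aa$, combined with Lemma 5 or 6, gives
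$$\mathbb E\|F-WW^{\mathsf T}\|^2\ge x^2-2\sqrt2\,s\,d^{-\varepsilon/4}x+|J|\ge|J|-2s^2d^{-\varepsilon/2}.$$
On the remaining labels the error is nonnegative. Averaging proves the claim. ∎

## 4. The algorithm

In this section constants may depend on $s,p,\varepsilon,L$. Set
$$\kappa=\frac{\varepsilon}{2(L+3)^2},\quad\rho=d^{-\kappa},\quad\sigma=\rho^{L+4},\quad t_*=\lceil s/\kappa\rceil,\quad m=\Big\lfloor\frac n{2t_*}\Big\rfloor.$$
Taking $Q=I$ shows $\mathsf R_{k,L}\gtrsim d$, so $m\asymp n$. The algorithm runs at most $t_*$ rounds, each on two fresh batches of $m$ samples.

### 4.1 A deterministic recursion

For $\ell\le L$, take a spectral decomposition $\mathbb E[\zeta_\ell\otimes\zeta_\ell]=\sum\mu\,A\otimes A$ with $\mu>0$. Call each triple $(\ell,\mu,A)$ a *mode*. Its feature $T(y)=\mu^{-1/2}\langle A,\zeta_\ell(y)\rangle$ satisfies
$$\mathbb ET^2=1,\qquad\mathbb E[T\zeta_\ell]=\sqrt\mu\,A.$$

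Let $\bar A$ be the $s\times s^{\ell-1}$ unfolding of $A$. For $P\succeq0$ define
$$X(P)=\frac md\sum_{\text{modes}}\mu\,\bar AP^{\otimes(\ell-1)}\bar A^{\mathsf T},\qquad f(P)=P(I+P)^{-1}.$$
Both maps are monotone in the semidefinite order. Also $X(xP)\preceq x^LX(P)$ for $x\ge1$, and $f(xP)\succeq xf(P)$ for $0\le x\le1$. Define
$$P_0=\sigma\eta I,\qquad P_{t+1}=\sigma\big(\eta I+f(X(P_t))\big).$$

**Lemma 7.** *If $n\ge d^\varepsilon\mathsf R_{k,L}$, then for some $t<t_*$ the matrix $X(P_t)$ has at least $k$ eigenvalues of size at least $1/\sigma$.*

*Proof.* By monotonicity the $P_t$ increase, and $\det P_{t_*}/\det P_0\le d^s$. So some $t<t_*$ has $\det P_{t+1}\le\rho^{-1}\det P_t$. Since $P_{t+1}\succeq P_t$, this forces $P_{t+1}\preceq\rho^{-1}P_t$.

Put $X=X(P_t)$. Let $U$ be spanned by the eigenvectors of $X$ with eigenvalue at least $1/\sigma$, and suppose $\dim U<k$. Obtain $Q$ by clipping the eigenvalues of $X$ to $[\eta,1]$. Then $(U,Q)$ is admissible, and
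$$Q\preceq2\big(\eta I+f(X)\big)\preceq\frac2{\rho\sigma}P_t.$$
On $U^\perp$ we have $X\preceq Q/\sigma$. Therefore
$$\frac md\sum_{\ell\le L}\mathcal E_\ell(U,Q)=\operatorname{tr}\big(\Pi_{U^\perp}Q^{-1}X(Q)\big)\le\frac s\sigma\Big(\frac2{\rho\sigma}\Big)^L=O(d^{\varepsilon/2}).$$
This gives $\mathsf R_{k,L}\gtrsim nd^{-\varepsilon/2}$, a contradiction. ∎

### 4.2 One round

Draw a uniformly random orthogonal decomposition $\mathbb R^d=B_0\oplus\cdots\oplus B_L$, with $\dim B_j=\lceil\rho d\rceil$ for $j\ge1$. Let $\Pi_j$ project onto $B_j$, and put $W_j=\Pi_jW$ and $\rho_j=\dim B_j/d$.

The matrix $W_j^{\mathsf T}W_j$ has mean $\rho_jI$, and its entries have variance $O(\rho_j/d)$. By Chebyshev's inequality, with probability $1-o(1)$,
$$\|\rho_j^{-1}W_j^{\mathsf T}W_j-I\|_{\rm op}\le d^{-1/4}\qquad(0\le j\le L).\tag{14}$$
Fix such a decomposition for all rounds.

The blocks remove trace terms. For a symmetric tensor $Y$, every term of $Y-\mathsf PY$ contains a factor $I$ on two slots. Hence, for distinct $j_1,\dots,j_\ell$,
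$$(\Pi_{j_1}\otimes\cdots\otimes\Pi_{j_\ell})\,\mathsf PY=(\Pi_{j_1}\otimes\cdots\otimes\Pi_{j_\ell})\,Y.\tag{15}$$

The algorithm maintains subspaces $V_j\subseteq B_j$ of bounded dimension, initially zero. Their overlaps $O_j=W^{\mathsf T}\Pi_{V_j}W$ are used only in the analysis. We describe the update of $V_j$. All blocks are updated simultaneously.

For each mode, fix distinct indices $j_2,\dots,j_\ell$ different from $j$. A *pattern* is a mode together with a choice of $C_i$ for each $2\le i\le\ell$. The options are:

- $C_i=\Pi_{j_i}$, in which case slot $i$ is *open*;
- $C_i=v^{\mathsf T}$, for some $v$ in a fixed orthonormal basis of $V_{j_i}$.

There are $O(1)$ patterns. For a pattern with $r-1$ open slots, each batch gives a $d\times d^{r-1}$ matrix
$$\hat S=\frac{c_\ell}{\sqrt m}\sum_{(y,z)}T(y)\,(\Pi_jz)(C_2z\otimes\cdots\otimes C_\ell z)^{\mathsf T}.$$
By (1) and (15), its mean is
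$$S=\sqrt{m\mu}\ W_j\bar A\,(C_2W\otimes\cdots\otimes C_\ell W)^{\mathsf T},$$
which has rank at most $s$. Summing over all patterns,
$$\sum\frac{\eta^{r-1}}dSS^{\mathsf T}=W_jX_jW_j^{\mathsf T},\qquad X_j:=\frac md\sum_{\text{modes}}\mu\,\bar A\Big[\bigotimes_{i=2}^\ell\big(O_{j_i}+\eta W_{j_i}^{\mathsf T}W_{j_i}\big)\Big]\bar A^{\mathsf T}.\tag{16}$$

Discard a pattern if $r=1$ and $m\mu<1$, or if $r\ge2$ and $m\mu<d$. Each discarded term of (16) has operator norm at most $\eta$.

For a retained pattern, let $\hat S_1,\hat S_2$ come from the two batches, and put $\vartheta_r=d^{r/2}/\rho$. Define
$$\hat N=\begin{cases}\hat S_1\hat S_1^{\mathsf T},&r=1,\\[2pt] \big(\tfrac12(\hat S_1\hat S_2^{\mathsf T}+\hat S_2\hat S_1^{\mathsf T})-\vartheta_rI\big)_+,&r\ge2,\end{cases}$$
where $(\cdot)_+$ is the positive part of a symmetric matrix. The update is
$$\hat M_j=\sum_{\text{retained}}\frac{\eta^{r-1}}d\hat N,\qquad V_j^{\rm new}=\operatorname{range}\hat M_j\subseteq B_j.$$

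**Lemma 8.** *For some $\Lambda=C/\rho$, with probability $1-o(1)$, the matrix $\hat M_j$ has bounded rank and satisfies:*

*(i) $u^{\mathsf T}\hat M_ju\le\Lambda$ for all unit $u\perp\operatorname{span}W_j$;*

*(ii) $u^{\mathsf T}\hat M_ju\ge\frac12u^{\mathsf T}W_jX_jW_j^{\mathsf T}u-\Lambda\eta$ for all unit $u\in\operatorname{span}W_j$.*

*Proof.* Condition on the earlier rounds and fix a retained pattern. Write $\hat S=\sum_{i\le m}Y_i$ and $Z=\hat S-S$. Let $q=\lceil\log d\rceil$, and let $\tilde O$ hide powers of $\log d$.

By (6), $\|T\|_{L^4}=O(\mu^{-1/2})=O(d^{p/2})$. Interpolating with $\|T\|_{L^2}=1$ gives $\|T\|_{L^{2q/(q-1)}}=O(1)$. For a fixed matrix $B$, (15) shows that $\langle B,Y_i\rangle$ is $m^{-1/2}T(y_i)$ times a degree-$\ell$ harmonic of $L^2$ norm at most $\|B\|$. Hölder's inequality and (5) then give
$$\sum_i\mathbb E\langle B,Y_i\rangle^2=\tilde O(\|B\|^2).\tag{17}$$

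*Case $r=1$.* By (17) and Markov's inequality, with probability $1-o(1)$, we have $\|Z\|^2\le d/\rho$, and the projection of $Z$ on $\operatorname{span}W_j$ has squared norm at most $1/\rho$. Also
$$\langle u,\hat S\rangle^2\ge\tfrac12\langle u,S\rangle^2-\langle u,Z\rangle^2.$$
These give the contribution of the pattern to (i) and (ii).

*Case $r\ge2$.* We use Tropp's inequality [Tr, Theorem I]. For independent centered matrices $\Xi_i$ of dimensions polynomial in $d$,
$$\mathbb E\Big\|\sum\Xi_i\Big\|_{\rm op}^2=\tilde O\Big(\Big\|\sum\mathbb E\,\Xi_i\Xi_i^{\mathsf T}\Big\|_{\rm op}+\Big\|\sum\mathbb E\,\Xi_i^{\mathsf T}\Xi_i\Big\|_{\rm op}+\mathbb E\max_i\|\Xi_i\|_{\rm op}^2\Big).$$
Since $m\le d^p$, the last term is at most a constant times the squared $L^q$ norm of one summand.

Write $Y_i=g_i(\Pi_jz_i)b_i^{\mathsf T}$, where $b_i$ is the tensor product of the projections of $\sqrt d\,z_i$ onto the open blocks. Then $\|b_i\|^2\le d^{r-1}$. By (5), (6) and Hölder's inequality,
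$$\|g_i\|_{L^{2q}}=\tilde O\big(\sqrt{d/(m\mu)}\big)=\tilde O(1).$$
By (17), the two variance terms for $Z$ are $\tilde O(d^{r-1})$. Hence $\mathbb E\|Z\|_{\rm op}^2=\tilde O(d^{r-1})$.

Next condition on $Z_2$, and apply Tropp's inequality to $Z_1Z_2^{\mathsf T}$. By (17), its variance terms are $\tilde O(d\|Z_2\|_{\rm op}^2)$. By (15), $b_i$ is a bounded multiple of a projection of $H_{r-1}(z_i)$. So (5) gives
$$\|Z_2b_i\|_{L^{2q}}^2=\tilde O(\|Z_2\|^2)=\tilde O(d\|Z_2\|_{\rm op}^2).$$
Therefore $\mathbb E\|Z_1Z_2^{\mathsf T}\|_{\rm op}^2=\tilde O(d^r)$.

Let $\Pi_S$ project onto the row space of $S$, and put $x=\max(\|Z_1\Pi_S\|,\|Z_2\Pi_S\|)$. By (17), $\mathbb Ex^2=\tilde O(d)$. For $N=\frac12(\hat S_1\hat S_2^{\mathsf T}+\hat S_2\hat S_1^{\mathsf T})$ and unit $u$,
$$\big|u^{\mathsf T}Nu-\|S^{\mathsf T}u\|^2\big|\le\tfrac12\|S^{\mathsf T}u\|^2+2x^2+\|Z_1Z_2^{\mathsf T}\|_{\rm op}.$$
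With probability $1-o(1)$, the last two terms sum to at most $\vartheta_r$. Then $N-\vartheta_rI\preceq\frac32SS^{\mathsf T}$, so $\hat N$ has rank at most $s$. Moreover
$$\tfrac12SS^{\mathsf T}-2\vartheta_rI\preceq\hat N\preceq\tfrac32SS^{\mathsf T}+2\vartheta_rI.$$
Since $\eta^{r-1}\vartheta_r/d=\eta/\rho$, summing over the patterns proves the lemma. ∎

**Lemma 9.** *Suppose $O_i+\eta I\succeq P_t$ for all $i$. Then $X_j\succeq(\rho/2)^LX(P_t)$. On the event of Lemma 8, also $O_j^{\rm new}+\eta I\succeq P_{t+1}$.*

*Proof.* By (14), $O_i+\eta W_i^{\mathsf T}W_i\succeq\frac\rho2P_t$. This gives the first claim.

Write $W_j=\bar WR$, where $R=(W_j^{\mathsf T}W_j)^{1/2}$ and $\bar W$ has orthonormal columns. Put $M=\hat M_j^{1/2}$ and $B=\bar W^{\mathsf T}M$.

By (i), $M^2\preceq B^{\mathsf T}B+\Lambda I$. So the projection $\Pi'$ onto the range of $M$ dominates $M(B^{\mathsf T}B+\Lambda I)^{-1}M$. It follows that $\bar W^{\mathsf T}\Pi'\bar W\succeq f(BB^{\mathsf T}/\Lambda)$. By (ii) and the monotonicity of $f$,
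$$\bar W^{\mathsf T}\Pi'\bar W+\eta I\succeq f\big(BB^{\mathsf T}/\Lambda+\eta I\big)\succeq f\big(RX_jR/2\Lambda\big).$$

Conjugate by $R$ and use $R^2\preceq I\preceq2\Lambda I$:
$$O_j^{\rm new}+\eta I\succeq R^2\big(R^2+2\Lambda X_j^{-1}\big)^{-1}R^2\succeq\frac1{2\Lambda}R^2f(X_j)R^2.$$
For singular $X_j$, the outer inequality follows by continuity.

By (14) and $f\preceq I$, we have $R^2f(X_j)R^2\succeq\rho_j^2\big(\frac12f(X_j)-\eta I\big)$. Hence
$$O_j^{\rm new}+\eta I\succeq\frac{\rho^2}{8\Lambda}f(X_j)\succeq c'\rho^{L+3}f(X(P_t))$$
for a constant $c'>0$. Average this with $O_j^{\rm new}+\eta I\succeq\eta I$. Since $\sigma=\rho^{L+4}$, the result dominates $P_{t+1}$ for large $d$. ∎

### 4.3 Proof of Theorem 2(a)

Compute the index $t$ of Lemma 7, which does not depend on the data. Run $t+1$ rounds. Output the projection $\hat\Pi$ onto the top $k$ eigenvectors of the last matrix $\hat M_0$.

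The number of rounds is bounded. So, with probability $1-o(1)$, Lemma 8 applies in every round and all the $V_j$ have bounded dimension. We abort if they do not, so the running time is polynomial.

By Lemma 9 and induction, the last round has $X_0\succeq(\rho/2)^LX(P_t)$. Thus $X_0$ has $k$ eigenvalues of size $\Omega(\rho^{-4})$. Since $W_0^{\mathsf T}W_0\succeq\frac12I$, Lemma 8(ii) shows that $\hat M_0$ does too.

By Lemma 8(i), $\|\hat\Pi u\|^2=O(\Lambda\rho^4)=O(\rho^3)$ for every unit $u\perp\operatorname{span}W_0$. Finally, (14) gives $\|W-W_0\|=O(\sqrt\rho)$. Hence $\|(I-WW^{\mathsf T})\hat\Pi\|=O(\sqrt\rho)$. ∎

## 5. Proof of Theorem 1

Part (b) follows from Theorem 2(b), because $\mathsf R\le\mathsf R_{1,D}$.

For (a), take any $Q$ with $\eta I\preceq Q\preceq I$, and cap its eigenvalues at $d^{-\varepsilon/2}$. By (3), each $\mathcal E_\ell$ grows by a factor of at most $d^{\varepsilon/2}$. By (6), the new value also satisfies
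$$\mathcal E_\ell\le4(\ell+1)^s\,d^{1/2-\varepsilon(\ell-1)/2}.$$
This is at most $d^{-p}$ for all $\ell>L$, where $L=L(s,p,\varepsilon)$. Therefore
$$\mathsf R\ge\min\big(d^{-\varepsilon/2}\mathsf R_{1,L},\ d^{p+1}\big).$$
Since $d^\varepsilon\mathsf R\le n\le d^p$, we get $n\ge d^{\varepsilon/2}\mathsf R_{1,L}$. Apply Theorem 2(a). ∎

## 6. Proof of Theorem 3

Let $a=\lfloor\ell/2\rfloor$, and let $\mathbf H_i$ be the $d^a\times d^b$ unfolding of $H_\ell(z_i)$. By [LM, §4.1.2], their matrix is a linear combination of $O(1)$ matrices of the forms
$$\Big(\sum_ix_i\mathbf H_i\Big)\Big(\sum_ix_i\mathbf H_i\Big)^{\mathsf T}\qquad\text{and}\qquad\sum_ix_i^2\,\mathbf H_i\mathbf H_i^{\mathsf T},$$
where the scalars $x_i$ are label features.

Each of $\mathbf H_i$, $\mathbf H_i^{\mathsf T}$ and $\mathbf H_i\mathbf H_i^{\mathsf T}$ is a linear combination of $O(1)$ tensors in which some slots are paired by $I$ and the others carry $z_i$. The coefficients do not depend on $i$, because $\|z_i\|=1$.

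Pairings within the input slots, or within the output slots, can be applied once for all samples at cost $O(d^b)$. It therefore suffices to compute
$$\sum_{i=1}^nx_i\,z_i^{\otimes v}(z_i^{\otimes u})^{\mathsf T}Y,\qquad Y\in\mathbb R^{d^u\times d^j},\quad u+j\le b,\quad v+j\le b,\quad j\le a,\tag{18}$$
for arbitrary scalars $x_i$.

Put $h=\lfloor b/2\rfloor$ and $\mathcal T=nd^{\,b-(3-\omega)h}$, so that $\mathcal T\ge nd^{b-h}\geq d^b$. Call a matrix product *small* if its three dimensions are, in some order, at most $n$, $d^h$ and $d^{b-h}$. Cutting it into square blocks of side $d^h$ shows that it costs
$$O\big((n/d^h)\,d^{b-2h}\,d^{\omega h}\big)=O(\mathcal T).$$

*Case $j\le b-h$.* One small product contracts $\min(u,h)$ slots of $Y$ with $z_i$, for all $i$ at once. Each result has at most $d^{b-h}$ entries. So the remaining contractions cost $O(nd^{b-h})$ in total, and they produce vectors $r_i\in\mathbb R^{d^j}$. The sum $\sum_ix_iz_i^{\otimes v}\otimes r_i$ is a second small product, with $\min(v,h)$ copies of $z_i$ in one factor and everything else in the other.

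*Case $j>b-h$.* Now $u,v<h$. Forming $\sum_ix_iz_i^{\otimes v}(z_i^{\otimes u})^{\mathsf T}$ is a small product. Multiplying it by $Y$ is another, because $d^j\le d^a\le n$.

Thus (18) costs $O(\mathcal T)$. For $\ell\ge3$ we have $h\ge1$, so $\omega=2.38$ gives $\mathcal T\le nd^{\ell/2-0.12}$.

The runtime analysis of [LM, Proposition 1] uses $O(\log d)$ matrix–vector products and $\tilde O(d^a)$ further operations, at sample size $n\asymp d^{\ell/2}/\lambda_\ell^2$. Substituting the new cost gives $\tilde O(d^{\ell-0.12}/\lambda_\ell^2)$. ∎
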